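\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Series for $1/\pi$ with no WZ proof]{The Fastest Rational Ramanujan-Type Series for $1/\pi$ Have No Direct WZ Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the Chudnovsky series for $1/\pi$, Ramanujan's series with $1103+26390n$, and three further series cannot be embedded in a non-trivial Wilf--Zeilberger pair with rational parameters, however many gamma factors are allowed. For such pairs this answers a question of Guillera about Ramanujan's two fastest series. The proof sums the pair backwards $p$-adically and uses a Ramanujan-type supercongruence to control the poles of the sum.
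\end{abstract}

\maketitle

\section{Introduction}

A rational Ramanujan-type series for $1/\pi$ is an identity
\begin{equation}\label{rama}
\sum_{n=0}^\infty T(n)=\frac c\pi,\qquad T(n)=(a+bn)A(n),\quad A(n)=\frac{(s)_n(\frac12)_n(1-s)_n}{n!^3}\,z^n,
\end{equation}
with $s\in\{1/2,1/3,1/4,1/6\}$ and $a,b,z,c^2\in\Q$. Thirty-six of them are tabulated in \cite{CG}. The available proofs include:
\begin{itemize}
\item modular equations and complex multiplication \cite{Ra,Bor,Chud};
\item Legendre's relation combined with modular transformations, due to Wan \cite{Wan};
\item translation of one series into another by an algebraic transformation \cite{GZ};
\item the Wilf--Zeilberger (WZ) method \cite{EZ,Ggen,GWZ,Au}.
\end{itemize}

The last method needs no modular input. One inserts a variable $k$ into the summand, as in Guillera's identity \cite{Ggen}
\begin{equation}\label{ninth}
\sum_{n=0}^\infty\frac{(\frac14-\frac k2)_n(\frac12+k)_n(\frac34-\frac k2)_n}{n!^2\,(1+k)_n}\,\frac{1+8n+2k}{9^n}=\frac{2\sqrt3}{\pi}\Bigl(\frac43\Bigr)^k\frac{(1)_k}{(\frac12)_k},
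\end{equation}
in such a way that the normalised summand $G$ belongs to a \emph{WZ pair}:
\[ G(n,k+1)-G(n,k)=F(n+1,k)-F(n,k),\qquad F/G\in\C(n,k). \]
The sum can then be evaluated at a convenient value of $k$. Guillera \cite{Gzeil} counts eleven series \eqref{rama} proved in this way. Wan \cite{Wan} stresses how restricted the arguments reached by the traditional methods are, and for the WZ method it has not been clear whether the restriction is real. In \cite{Gkind} Guillera notes that the scope of the method is unknown, and asks in particular whether it can prove Ramanujan's two fastest series. These are the second and fourth entries below.
\[
\begin{array}{c|c|c|c|c|c}
s&z&a+bn&a-bs&p&q\\ \hline
1/6&-53360^{-3}&13591409+545140134n&-2^7\cdot5\cdot23\cdot29\cdot181&29&23\\
1/4&99^{-4}&1103+26390n&-3^3\cdot11\cdot37/2&11&3\\
1/6&-440^{-3}&10177+261702n&-2^5\cdot5\cdot11\cdot19&11&5\\
1/4&-882^{-2}&1123+21460n&-2\cdot3\cdot7\cdot101&7&3\\
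1/6&(4/85)^3&8+133n&-5\cdot17/6&17&5
\end{array}
\]
The first entry is the Chudnovsky series, and the first four are the fastest of the thirty-six. The last three columns are used in the proof.

By a \emph{proper term with rational parameters} (compare \cite{PWZ}) we mean
\[ G(n,k)=Q(n,k)\,x^ny^k\prod_j\Gamma\bigl(L_j(n,k)\bigr)^{\pm1}, \]
where $Q\in\C[n,k]$, $x,y\in\C^*$, and the finitely many $L_j$ lie in $\Z n+\Z k+\Q$. As usual, factors of period $1$ in both variables are ignored. We say that $G$ \emph{extends} \eqref{rama} if $G(n+1,k)/G(n,k)$ reduces to $T(n+1)/T(n)$ at $k=0$. There are always trivial extensions that belong to WZ pairs, obtained by shifting the index and adding a telescoping term. They only restate the sum to be evaluated. We prove that there are no others.

\begin{thm}\label{main}
Let $(F,G)$ be a WZ pair in which $G$ is a proper term with rational parameters, and suppose that $G$ extends one of the five series above. Then there are integers $m\ge1$ and $\beta$ and a rational function $\psi$ such that, up to a periodic factor,
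\[ G(n-\beta k,mk)=T(n)+\psi(n+1,k)A(n+1)-\psi(n,k)A(n). \]
\end{thm}

No bound is imposed on the number of gamma factors, on their coefficients, or on the degree of $Q$. We know of no earlier result that excludes WZ pairs for a series \eqref{rama}. The theorem does not concern indirect uses of creative telescoping, such as those of \cite{Gzeil,G2F1}; see Section~\ref{concl}.

The proof has two ingredients. Since $z$ is $p$-adically large, $G$ can be summed over $n\to-\infty$, and we show in Section~\ref{back} that the poles of this sum are very constrained. The sum is a $p$-adic, two-variable relative of the upside-down series of Guillera and Rogers \cite{GR}. The expected poles might be cancelled by the rational part of $G$. In Section~\ref{frob} we prevent this by passing to a conjugate pair, built with Dwork's dash operation \cite{Dw} and a supercongruence from \cite{CDLNS}. This reverses the direction of \cite{Zu}, where WZ pairs are used to prove supercongruences.

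\section{WZ pairs}\label{norm}

Fix one of the five series. If $G$ belongs to a WZ pair, then so does $G(n-\beta k,mk)$ for integers $\beta$ and $m\ne0$: sum the pair along a lattice path. We call the case $m=1$ a \emph{shear}. For suitable $m$, the multiplication and reflection formulas give $G=gH$ and $F=fH$ with
\begin{equation}\label{H}
H(n,k)=x^nK(k)\prod_i\Gamma(n+\beta_ik+\gamma_i)^{e_i}.
\end{equation}
Here the pairs $(\beta_i,\gamma_i)\in\Z\times(\Q\cap(0,1])$ are distinct, the $e_i$ are non-zero integers, and $K(k+1)/K(k)=y\prod_j(k+\delta_j)^{\pm1}$ with $\delta_j\in\Q$. The denominator of $g$ is a product of forms $n+\beta k+\gamma$ with $\beta\in\Z$, $\gamma\in\Q$, and $g(n,0)\ne0$.

A \emph{family} is a set of lines $n+\beta k+\gamma=M$, $M\in\Z$. It is \emph{vertical} if $\beta=0$, and the families occurring in \eqref{H} are the \emph{walls}. We put
\[ P_\gamma=\prod_{\gamma_i=\gamma}(n+\beta_ik+\gamma)^{e_i}, \]
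and call $\gamma$ a \emph{crossing} if at least two walls have $\gamma_i=\gamma$.

Comparing zeros and poles modulo $\Z$ at $k=0$ shows that $x=z$ and
\[ \deg P_\gamma=1\ \ (\gamma=s,\tfrac12,1-s),\qquad \deg P_1=-3,\qquad \deg P_\gamma=0\ \text{ otherwise}. \]
After scaling, $g(n,0)=a+bn$. We call a pair with all these properties \emph{normalised}. Write
\[ \rho=\frac{H(n+1,k)}{H(n,k)}=z\prod_\gamma P_\gamma,\qquad \sigma=\frac{H(n,k+1)}{H(n,k)},\qquad \nabla u=\rho\,u(n+1,k)-u. \]
The WZ equation becomes
\begin{equation}\label{wz}
\sigma\, g(n,k+1)-g=\nabla f.
\end{equation}

Since $\rho\to z\ne1$ as $n\to\infty$, the operator $\nabla$ is injective on $\C(n)$ for each fixed $k$. So if $\nabla u$ has no pole along a line $k=k_0$, then neither has $u$. Any polar curve of $f$ that involves $n$, and is not a line $n+\beta k+\gamma=0$ as above, would have infinitely many polar translates by \eqref{wz}. Hence the denominator of $f$ is a product of such forms and of forms $k+\delta_j$.

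At $k=0$ the equation $\nabla u=a+bn$ has no rational solution. Indeed, a solution would be unique, hence in $\Q(n)$, and regular at $n=0,1,\dots$; it would give $c/\pi=-u(0)\in\Q$. Consequently
\begin{equation}\label{nonexact}
g(n,0)=a+bn\quad\text{implies}\quad g\notin\nabla\C(n,k).
\end{equation}

\section{Summing backwards}\label{back}

Let $v$ be the $p$-adic valuation and $\nu=-v(z)\ge3$. Embed the finitely generated field of coefficients of the pair in $\C_p$. Sections \ref{potential} and \ref{polarsec} apply equally with $q$ in place of $p$.

\subsection{The function $\phi$}\label{potential}

Consider the series
\[ \phi=\sum_{m\ge1}\phi_m,\qquad \phi_m=\frac{G(n-m,k)}{H(n,k)}=\frac{g(n-m,k)}{\rho(n-1,k)\cdots\rho(n-m,k)}. \]
For $x\in\Q$ put $w(x)=1/(p-1)$ if $x\in\Zp$, and $w(x)=v(x)$ otherwise. If $x$ has bounded denominator, each non-zero factor of $(x)_m$ has valuation $O(\log(m+|x|+1))$, and the product of these factors has valuation $m\,w(x)$ up to an error of the same size.

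Let $\mathbf x=(n_0,k_0)\in\Q^2$, and remove from $H(n+j,k+j')/H(n,k)$ the boundedly many linear factors that vanish at $\mathbf x$. Each Taylor coefficient at $\mathbf x$ of what remains has valuation at least
\begin{equation}\label{growth}
-\lambda j+\mu j'-O\bigl(\log(|j|+|j'|+|\mathbf x|+2)\bigr),\qquad \lambda=\nu-\sum_ie_i\,w(n_0+\beta_ik_0+\gamma_i).
\end{equation}
The estimate is uniform for $\mathbf x$ of bounded denominator, and the numbers $\lambda,\mu$ depend only on the coset $X=\mathbf x+\Zp^2$. If $k_0\in\Zp$, then $\lambda=\nu$ for every $n_0$, because $s,\frac12\in\Zp$.

Suppose that $\lambda>0$. At each point of $X$, one product of linear forms clears the poles of all the $\phi_m$, after which the series converges coefficientwise. So $\phi$ is defined at each point of $X$ as a formal power series divided by a product of forms $n+\beta k+\gamma$. Telescoping gives
\begin{equation}\label{pot}
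\rho\,\phi(n+1,k)-\phi=g,\qquad \sigma\,\phi(n,k+1)-\phi=f.
\end{equation}
The next lemma relates the expansions at different points.

\begin{lem}\label{ML}
Let $\mathcal D\subset\C_p$ be a closed disc and $u_m\in\C_p(k)$. Suppose that the poles of $u_m$ have bounded order and are rational numbers of bounded denominator and real size $O(m)$. Suppose also that the Gauss norm of $u_m$ on $\mathcal D$, and the coefficients of its principal parts in $\mathcal D$, tend to $0$ exponentially. Then at every rational point of $\mathcal D$ the Laurent expansion of $\sum u_m$ is that of $u+\sum_{x\in\mathcal D}\pi_x$, where $u$ is analytic on $\mathcal D$ and $\pi_x$ is the principal part of $\sum u_m$ at $x$.
\end{lem}

\begin{proof}
Removing from $u_m$ its principal parts in $\mathcal D$ leaves an analytic function of exponentially small norm. Let $u$ be the sum of these functions. A fixed rational point is at distance $\gg1/m$ from all poles of $u_m$ other than itself, so each Laurent coefficient of the principal parts is exponentially small there. The double series may therefore be rearranged.
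\end{proof}

\subsection{Polar families}\label{polarsec}

The poles of $\phi$ lie on finitely many families, and there is no pole along $n+\beta k+\gamma=M$ when $M$ is large and negative. Fix $M_0$ so large that, along these lines with $M\ge M_0$, the functions $f,g$ have no poles and $\rho,\sigma$ have neither zeros nor poles. We call a family \emph{polar on $X$} if $\phi$ has a pole along one of its lines with $M\ge M_0$, at some point of $X$. By \eqref{pot} this then holds for every $M\ge M_0$. The \emph{order} of the family is the largest order of such a pole.

A shear makes any given family vertical, and changes $K$ only by an exponential factor. For $\gamma,x\in\Q$ let
\[ I_\gamma(x)=\{i:\ \beta_i\ne0,\ \beta_ix+\gamma_i-\gamma\in\Z\},\qquad E_\gamma(x)=\sum_{i\in I_\gamma(x)}e_i\sgn\beta_i. \]
Thus $I_\gamma(x)$ lists the non-vertical walls through $(-\gamma,x)$.

\begin{thm}\label{polar}
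Suppose that $\lambda>0$ on $X$.
\begin{itemize}
\item[(a)] Every polar family on $X$ has $\beta=-\mu/\lambda$.
\end{itemize}
Suppose further that the vertical family $n+\gamma\in\Z$ is polar on $X$, of order $o$. Let $R_M(k)$ be the coefficient of $(n+\gamma-M)^{-o}$ in $\phi$. Then, whenever $(-\gamma,x)\in X$:
\begin{itemize}
\item[(b)] $E_\gamma(x)=-\sum_{k\in x+\Z}\ord_k\bigl(K(k+1)/K(k)\bigr)$.
\item[(c)] For each $t>0$ and each sign, the sum of the $e_i$ over $i\in I_\gamma(x)$ with $0<\pm\beta_i<t$ is at most $0$.
\item[(d)] If $I_\gamma(x)$ is not empty, then $o=1$.
\item[(e)] If $x=0$ and $M$ is large, then for each sign
\[ \ord_0R_M=\theta_\pm-\sum_{i\in I_\gamma(0),\ \pm\beta_i>0}e_i, \]
where $\theta_\pm$ depends only on $K$.
\end{itemize}
\end{thm}

\begin{proof}
Take a line of a polar family with $M\ge M_0$, parametrised by $k$. By \eqref{pot}, the leading polar coefficient $R$ along it satisfies
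\[ R(k)=\frac{H(n-\beta L,k+L)}{H(n,k)}\,R(k+L)\qquad(L\in\Z). \]
At a fixed point, $R(k+L)$ has a pole of bounded order, and by \eqref{growth} each of its Laurent coefficients grows at most polynomially in $L$. If $\lambda\beta+\mu\ne0$, the coefficients of the quotient decay exponentially as $L\to\infty$ or as $L\to-\infty$. Then $R=0$ at every point, a contradiction. This proves (a).

Now let the family be vertical. By (a), $\phi$ has poles along only finitely many non-vertical lines. Away from them $(n+\gamma-M)^o\phi$ is a power series at each point of $X$ on $n+\gamma=M$. So each coefficient of $\phi$ in powers of $n+\gamma-M$ has only finitely many poles in $x+\Zp$.

Cover $x+\Z_p$ by the discs $v(k-x-j)\ge h$, $0\le j<p^h$. Passing from rational points to the Gauss norm of such a disc changes the rate $\lambda$ in \eqref{growth} by $O(p^{-h})$. So for large $h$, Lemma \ref{ML} applies to the coefficients of the $\phi_m$ in powers of $n+\gamma-M$, and shows that those of $\phi$ are meromorphic on each disc. We also have
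\begin{equation}\label{rec}
R_M(k)=\sigma(M-\gamma,k)\,R_M(k+1),\qquad R_M(k)=\rho(M-\gamma,k)\,R_{M+1}(k).
\end{equation}
Translation by $1$ permutes the discs transitively, so $R_M$ vanishes identically on none of them. Hence \emph{$R_M$ has only finitely many zeros and poles in $x+\Zp$}.

For (b), sum the orders in the first equation of \eqref{rec} over $k\in x+\Z$. A wall in $I_\gamma(x)$ contributes $e_i\sgn\beta_i$ to the total order of $\sigma$, and the other walls contribute nothing.

For (c) we may assume $t\notin\Z$. Let $k\to\mp\infty$ in $x+\Z$ and take $M=\lfloor t|k|\rfloor$. Eventually $\ord_kR_{M_0}=0$, and the second equation of \eqref{rec} gives
\[ \ord_kR_M=-\sum_{i\in I_\gamma(x),\ 0<\pm\beta_i<t}e_i. \]
The point $(M-\gamma,k)$ eventually avoids the non-vertical polar lines, so this order is non-negative.

For (e), take $k=\mp L$ with $L$ large, and $M$ much larger than $L$. The last formula then holds with $t=\infty$. Now move $k$ to $0$ by the first equation of \eqref{rec}. On the way, only the factor $K(k+1)/K(k)$ of $\sigma$ has zeros or poles.

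Finally, suppose $o\ge2$, and let $uR_M$ be the coefficient of $(n+\gamma-M)^{1-o}$. Then \eqref{pot} gives $u(k)-u(k+1)=(\partial_n\sigma/\sigma)(M-\gamma,k)$. Since $u$ has finitely many poles, summing residues over $x+\Z$ yields
\[ \sum_{i\in I_\gamma(x)}\frac{e_i}{|\beta_i|}=0. \]
The $\beta_i$ in this sum are distinct. By (c) and partial summation, the sum is negative unless it is empty. This proves (d).
\end{proof}

Let $\gamma$ be a crossing. Put $\Lambda=n+\beta k+\gamma$ if this form defines a polar family on $(-\gamma,0)+\Zp^2$ for some $\beta$, and $\Lambda=1$ otherwise. By (a) and (d), for large $M$,
\begin{equation}\label{simple}
\Lambda\,\phi(n+M,k)\quad\text{and}\quad\phi(n-M,k)\quad\text{are power series at }(-\gamma,0).
\end{equation}

\subsection{Non-vanishing at $k=0$}

The restriction of $g+\phi$ to $k=0$ does not depend on the pair. At $n=-\gamma$ it equals
\[ \Sigma(\gamma)=\sum_{m\ge0}(a-b\gamma-bm)\tau_m,\qquad \tau_m=\frac{(\gamma)_m^3\,z^{-m}}{(\gamma+s)_m(\gamma+\frac12)_m(\gamma+1-s)_m}. \]
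The table shows that $p$ and $q$ divide $a-bs$ but not $b$, that $p$ divides $a-bs$ exactly once, and that $p\ge7$ and $p^\nu\ge1331$.

\begin{lem}\label{nonzero}
We have $\Sigma(\frac12)\Sigma(1-s)\ne0$ both in $\Q_p$ and in $\Q_q$. Moreover, in $\Q_p$:
\begin{itemize}
\item[(i)] the derivative of $\Sigma(\gamma)/(s-\gamma)$ at $\gamma=\frac12$ is not zero;
\item[(ii)] $\Sigma(s)\Sigma(1)\ne0$;
\item[(iii)] for each $N\ge3$, some $\gamma\in(\frac12,1)$ of exact denominator $N$ has $\Sigma(\gamma)\ne0$.
\end{itemize}
\end{lem}

\begin{proof}
For $x\in\Zp$ we have $v(m!)\le v((x)_m)\le v(m!)+\max_{0\le i<m}v(x+i)$. So for $\gamma\in\Zp$,
\begin{equation}\label{tau}
v(\tau_m)\ge\nu m-\sum_{\xi\in\{s,1/2,1-s\}}\ \max_{0\le i<m}v(\gamma+\xi+i),
\end{equation}
and likewise for $q$.

Let $\gamma=\frac12$ or $1-s$. Then $a-b\gamma\equiv b(s-\gamma)$ is a unit at both primes. One Pochhammer symbol in the denominator of $\tau_m$ is $m!$, so its maximum may be omitted from \eqref{tau}. The factors of the other two have numerators at most $4m+1$. Hence $v(\tau_m)\ge3m-2\lfloor\log_3(4m+1)\rfloor\ge1$ for $m\ge1$, and $\Sigma(\gamma)$ is a unit. At the prime $p$, both $\tau_m$ and its derivative have valuation at least $3m-3\lfloor\log_7(4m+1)\rfloor\ge3$. Thus $(s-\gamma)\Sigma'+\Sigma\equiv a-bs\pmod{p^3}$, which gives (i).

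Next we claim that, for $\gamma\in\Zp\cap(0,1]$, the equation $\Sigma(\gamma)=0$ implies
\begin{equation}\label{bad}
v(a-b\gamma)\ge\nu,\quad\text{or}\quad v(\gamma+\xi+i)\ge\nu+i\ \text{ for some $\xi$ and $i\ge0$.}
\end{equation}
Suppose that \eqref{bad} fails. At most one of $a-b\gamma$ and the three numbers $\gamma+\xi$ is divisible by $p$, so $v(\tau_1)>v(a-b\gamma)$. For $m\ge2$, the differences of factors from different Pochhammer symbols in the denominator are non-zero and have numerators of size at most $4m-3$. So two of the maxima in \eqref{tau} are at most $\lfloor\log_7(4m-3)\rfloor\le m-2$, and the third is at most $\nu+m-2$. This gives $v(\tau_m)\ge\nu>v(a-b\gamma)$. The term $m=0$ therefore dominates, and the claim follows.

If $\gamma$ has denominator $N$, the second alternative in \eqref{bad} requires $p^{\nu+i}<6N(i+2)$, hence $4^i<N/110$. It is impossible for $N\le110$. For $\gamma\in\{s,1,\frac23,\frac34,\frac56\}$ we have $v(a-b\gamma)\le1$: apart from $\gamma=s$, the only non-unit is $1123-\frac56\cdot21460=-7\cdot11\cdot653/3$. This proves (ii), and (iii) for $N=3,4,6$. If $p\mid N$, then $v(\tau_m)=\nu m$ and the term $m=0$ again dominates.

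For the remaining $N$ there are $\varphi(N)/2\ge2$ candidates $\gamma=j/N$, where $\varphi$ is Euler's function. If $N\le110$, at most one satisfies \eqref{bad}. If $N>110$, the bad $j$ lie in fewer than $B=4+3\log_4(N/110)$ residue classes, whose moduli are powers of $p$ with reciprocal sum at most $4.5/1331<1/250$. For $N\le10^5$ there are at most $N/500+B<N/12<\varphi(N)/2$ of them. For $N>10^5$, inclusion--exclusion over the $\omega$ prime factors of $N$ bounds their number by $\varphi(N)/500+2^\omega B$. This is less than $\varphi(N)/2$, because $\varphi(N)>2^\omega\sqrt N/6$.
\end{proof}

\section{Supercongruences and conjugate pairs}\label{frob}

\subsection{A shifted supercongruence}

Write $z=4x(1-x)$. In the standard family of elliptic curves with period ${}_2F_1(s,1-s;1;x)$, the fibre at $x$ has complex multiplication. Chisholm, Deines, Long, Nebe and Swisher \cite[Theorem 1]{CDLNS} prove that, for all large primes $\ell$,
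\begin{equation}\label{cdlns}
\sum_{m=0}^{\ell-1}T(m)\equiv\varepsilon\ell a\pmod{\ell^2},\qquad \varepsilon=\pm\Bigl(\frac{1-z}\ell\Bigr),
\end{equation}
with the plus sign exactly when this curve has ordinary reduction.

\begin{lem}\label{super}
For all large primes $\ell$ we have, in $\Z_\ell[[n]]$,
\[ \sum_{m=0}^{\ell-1}\frac{T(\ell n+m)}{A(\ell n)}\equiv\varepsilon\ell(a+bn)\pmod{\ell^2}. \]
\end{lem}

\begin{proof}
Write $\sum_{m<\ell}(Z/z)^mA(t+m)/A(t)=u(Z)+u_1(Z)t+O(t^2)$, and let $\vartheta=Z\,d/dZ$. By \eqref{cdlns} it remains to show that
\begin{equation}\label{slope}
bu+au_1+b\vartheta u_1\equiv\varepsilon b\pmod\ell\quad\text{at }Z=z.
\end{equation}
Modulo $\ell$ we have $\deg u\le s\ell$ and $\deg u_1\le\ell/2$. By Clausen's formula, $u(z)$ is congruent to the square of the truncation of ${}_2F_1(s,1-s;1;x)$, which is the Hasse invariant. So the reduction is ordinary exactly when $u(z)\not\equiv0$.

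Before truncation, $u=Y_0^2$ and $u\log Z+u_1=Y_0Y_1$, where $Y_0={}_2F_1(\frac s2,\frac{1-s}2;1;Z)$ and $Y_1=Y_0\log Z+O(Z)$ solves the same equation. The Wronskian is $Y_0\vartheta Y_1-Y_1\vartheta Y_0=(1-Z)^{-1/2}$. In view of the degrees, we obtain the identity
\[ u(u+\vartheta u_1)-u_1\vartheta u=u\,(1-Z)^{(\ell-1)/2}\quad\text{in }\mathbb F_\ell[Z]. \]
Also $au+b\vartheta u\equiv0$ at $z$, by \eqref{cdlns}. If $u(z)\not\equiv0$, dividing the identity by $u$ gives \eqref{slope}. Otherwise $u$ has a multiple zero at $z$. This zero is exactly double, since $u$ has degree less than $\ell$ and solves a third order equation regular at $z$. The identity then forces $u_1(z)\equiv0$ and $-\vartheta u_1(z)\equiv(\frac{1-z}\ell)$, which is again \eqref{slope}.
\end{proof}

\subsection{Conjugate pairs}

Let $N$ be a common denominator for the constant terms of all linear forms in $\rho$, $\sigma$ and the denominators of $f$ and $g$. Fix $t$ prime to $N$. For $\gamma\in\frac1N\Z\cap(0,1]$ define $\gamma'\in(0,1]$ by $\gamma'\equiv t\gamma\pmod1$. This map fixes $\frac12$ and $1$, and preserves $\{s,1-s\}$. Let $P'$ and $\Lambda'$ denote $P_\gamma$ and $\Lambda$ with $\gamma$ replaced by $\gamma'$.

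\begin{thm}\label{conj}
Let $\gamma$ be a crossing of a normalised pair, and suppose that $\gamma'\ge\frac12$. There is a normalised pair $(f'H',g'H')$ with walls $(\beta_i,\gamma_i')$ and exponents $e_i$ such that
\[ g'=g_1+P'g_2/\Lambda', \]
where $g_1,g_2$ are rational functions regular at all points of $(-\gamma'+\Z)\times\{0\}$, and
\[ g_1(n,0)=a+bn+\kappa(n+s) \]
for a constant $\kappa$. If $\gamma'>\frac12$, then $\kappa=0$.
\end{thm}

\begin{proof}
Take $M$ large. By \eqref{pot} and \eqref{simple},
\begin{equation}\label{block}
\sum_{-M\le m<M}\frac{G(n+m,k)}{H(n-M,k)}=h_1+\frac{P_\gamma h_2}{\Lambda}
\end{equation}
with $h_1,h_2$ power series at $(-\gamma,0)$. The left side is rational. By faithful flatness of completion and of field extension, we may take $h_1,h_2$ to be rational functions over the field of coefficients, regular at that point. Specialising a finitely generated $\Q$-algebra, we may then assume that $y$ and the coefficients of $f,g,h_1,h_2$ lie in a Galois number field.

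Let $\ell$ be a large prime with $\ell t\equiv1\pmod N$. Let $\mathcal O$ be the ring of integers of a completion of the field above $\ell$, and put $\mathcal R=\mathcal O[[\ell n,\ell k]]$. Modulo $\ell^j$, an element of $\mathcal R$ is a polynomial of degree less than $j$. Exactly one factor of $(\ell X+\gamma_i)_\ell$ is divisible by $\ell$, namely $\ell(X+\gamma_i')$, and the others have product $-1$ modulo $\ell$. The same holds for the $\delta_j$, with $\delta_j'\in[0,1]$ independent of $\ell$. Hence $\tilde H=H(\ell n,\ell k)$ has shift quotients
\[ \rho'u_1\quad\text{and}\quad(-\ell)^d\sigma'u_2,\qquad u_1,u_2\in\mathcal R,\quad u_1\equiv u_2\equiv1\pmod\ell. \]
Here $d$ is the total degree of $\sigma$. The quotients $\rho',\sigma'$ belong to the term $H'$ with parameters $\gamma_i',\delta_j'$ and $y'$, where $y'\equiv y^\ell$ is one of the finitely many conjugates of $y$.

Put $\Psi=\tilde H\sum_{0\le m<M}T(\ell n+m)/A(\ell n)$, and define a WZ pair by
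\begin{align*}
\tilde g\tilde H&=\sum_{M\le m<\ell+M}G(\ell n+m,\ell k)+\Psi(n,k)-\Psi(n+1,k),\\
\tilde f\tilde H&=\sum_{0\le m<\ell}F(\ell n+M,\ell k+m)+\Psi(n,k)-\Psi(n,k+1).
\end{align*}
Divide any term by $\tilde H$. Each linear factor in its denominator is either a unit of $\mathcal R$ or $\ell$ times a form from a fixed finite set, and boundedly many are of the second kind. So $\tilde f,\tilde g\in\ell^{-J}D^{-1}\mathcal R$, where $J$ and the product of linear forms $D$ do not depend on $\ell$. For $\tilde g$, all these forms involve $n$. Moreover $\tilde g(n,0)$ is the sum in Lemma \ref{super}.

Let $m_0=\ell\gamma'-\gamma$, and apply \eqref{block} at $(\ell n+m_0,\ell k)$ to the terms with $-M\le m-m_0<M$. The earlier terms and $\Psi(n,k)$ have no polar lines through $(-\gamma'+\Z)\times\{0\}$. The later terms and $\Psi(n+1,k)$ are $P'$ times such expressions. Thus
\[ \tilde g=\tilde g_1+P'\tilde g_2/\Lambda', \]
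where $\tilde g_1,\tilde g_2$ have the same shape as $\tilde g$, with denominators that avoid those points. At $k=0$,
\[ \tilde g_1(n,0)=\sum_{0\le m<m_0-M}\frac{T(\ell n+m)}{A(\ell n)}+h_1(\ell n+m_0,0)\frac{A(\ell n+m_0-M)}{A(\ell n)}. \]
The quotient $A(\ell n+m)/A(\ell n)$ lies in $\ell(n+s)\mathcal R$ for $\ell/3<m<\ell$, and is divisible by $\ell^2$ for $\ell/2<m<\ell$. By Lemma \ref{super}, therefore,
\[ \tilde g_1(n,0)\equiv\varepsilon\ell\bigl(a+bn+\kappa_\ell(n+s)\bigr)\pmod{\ell^2}, \]
with $\kappa_\ell=0$ if $\gamma'>\frac12$.

We next remove $u_1$ and $u_2$. Modulo $\ell^{J+2}$ their logarithms are polynomials of bounded degree, divisible by $\ell$. Both pairs of shift quotients come from terms, so $\Delta_k\log u_1\equiv\Delta_n\log u_2$, where $\Delta$ is the forward difference. As $\ell$ is large, these logarithms are $\Delta_nV$ and $\Delta_kV$ for a polynomial $V$ of bounded degree, divisible by $\ell$. Multiply $\tilde f,\tilde g,\tilde g_1,\tilde g_2$ by $\varepsilon\ell^{-1}\exp V$ and truncate. We obtain rational functions $f^*,g^*,g_1^*,g_2^*$, with fixed denominators and numerators of bounded degree, such that
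\begin{equation}\label{approx}
(-\ell)^d\sigma'g^*(n,k+1)-g^*\equiv\nabla'f^*\pmod\ell,
\end{equation}
provided that $d\ge0$. Here $\nabla'$ is formed with $\rho'$. The condition $g^*(n,0)=a+bn$ and the two equations in the theorem also hold modulo $\ell$.

Suppose $d=0$. These conditions form a system of linear equations in $\kappa$ and the coefficients of the numerators, and the system is the same for infinitely many $\ell$. If it had no exact solution, a fixed linear combination of the equations would read $0=1$. That combination has $\ell$-integral multipliers for large $\ell$, and would give $1\equiv0\pmod\ell$. So there is an exact solution, which is the required pair.

Finally, $d\ne0$ is impossible. Replacing $k$ by $-k$, we may assume $d>0$. Iterating \eqref{approx} $J+2$ times gives $g^*\equiv\nabla'f^{**}\pmod\ell$, where $f^{**}$ again has a fixed denominator and bounded degree. The same linear algebra now contradicts \eqref{nonexact}.
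\end{proof}

Let $\phi'$ be the backward sum of the new pair, and let $\Lambda''$ be the form attached to its crossing $\gamma'$ in \eqref{simple}. The function $W=g_1+\phi'$ is a power series at $(-\gamma',0)$, since every term of $\phi'$ is regular there. By \eqref{pot}, $\phi'(n+M,k)$ is a unit times $W/P'+g_2/\Lambda'$, plus a power series. So \eqref{simple} gives
\begin{equation}\label{key}
\Lambda''\Bigl(\frac W{P'}+\frac{g_2}{\Lambda'}\Bigr)\ \text{is a power series at }(-\gamma',0),\qquad W(n,0)=\Sigma(-n)+\kappa(n+s).
\end{equation}
In particular, the numerator of $P'$ divides $W\operatorname{lcm}(\Lambda',\Lambda'')$. If $\gamma'>\frac12$, then also $g_2(n,0)=0$, because $g'(n,0)=g_1(n,0)$.

\section{Proof of Theorem \ref{main}}

We show that all walls of a normalised pair are parallel, and then determine the pair.

\subsection{The cases $\gamma=s$ and $\gamma=1-s$}\label{first}

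Suppose that one of these is a crossing, and choose $t=\pm1$ with $\gamma'=1-s$. By Lemma \ref{nonzero}, $W$ is a unit. The lowest homogeneous part of $W/P'+g_2/\Lambda'$ at $(-\gamma',0)$ is thus $\Sigma(1-s)/P'$, of degree $-1$. Now \eqref{key} forces $P'=\Lambda''$, a contradiction. So $s$ and $1-s$ each carry a single wall, of exponent $1$. We shear so that the wall at $1-s$ is vertical.

Let $\gamma\in\{s,\frac12,1-s\}$. Since $\Sigma(\gamma)\ne0$, the function $\phi(n+1,0)=\Sigma(-n)/\rho(n,0)$ has a simple pole at $n=-\gamma$, and so has $\phi(n+M,0)$ for all $M\ge1$. Hence a polar family passes through $(-\gamma,0)$. For $\gamma=s$ and $1-s$ it must be the wall itself, by Theorem \ref{polar}(c). By part (a), all polar families on $\Zp^2$ are vertical, and so is the wall at $s$. For $\gamma=\frac12$ and $1-s$ the same reasoning works with $q$. Part (b) now gives
\begin{equation}\label{EE}
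E_{1/2}(x)=E_{1-s}(x)\qquad\text{for }x\in\Zp\cup\Z_{(q)}.
\end{equation}
Since $I_{1-s}(0)$ is empty, the right side of (b) vanishes at $x=0$. This holds for every normalised pair, including those given by Theorem \ref{conj}.

\subsection{The case $\deg P_\gamma=0$}

Suppose that some $\gamma\notin\{s,\frac12,1-s,1\}$ carries a wall. Then $\gamma$ is a crossing, and one of its walls has $e_i>0$. By Lemma \ref{nonzero}(iii) we can choose $t$ with $\gamma'>\frac12$ and $\Sigma(\gamma')\ne0$. By \eqref{key}, $e_i=1$ and $n+\beta_ik+\gamma'$ is $\Lambda'$ or $\Lambda''$. So this wall is polar for one of the two pairs. After a shear, Theorem \ref{polar}(b) at $x=0$ gives
\[ \sum_{j\ne i,\ \gamma_j=\gamma}e_j\sgn(\beta_j-\beta_i)=0. \]
But these $e_j$ have sum $-1$, so the left side is odd. Hence there is no such $\gamma$.

\subsection{The cases $\gamma=1$ and $\gamma=1/2$}

Take $t=1$. The new pair has the same walls, so $\Lambda',\Lambda''\in\{1,n+\gamma\}$.

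If $1$ is a crossing, then $W$ is a unit by Lemma \ref{nonzero}(ii), and the numerator of $P_1$ divides $n+1$. Since $\deg P_1=-3$, its denominator has at most four factors.

If $\frac12$ is a crossing, then $W(n,0)$ vanishes to order at most one at $n=-\frac12$, by Lemma \ref{nonzero}(i). So the numerator of $P_{1/2}$ has at most one non-vertical factor, counted with multiplicity. As $\Zp/\Z$ is divisible, a non-vertical wall at $\frac12$ meets both $n=-\frac12$ and $n=s-1$ in points of $\Zp^2$. By Theorem \ref{polar}(d), both these polar families have order $1$. For both, $R_M(0)$ is the non-zero residue found in Section~\ref{first}. Part (e) at $1-s$ gives $\theta_\pm=0$. Part (e) at $\frac12$ then shows that the exponents of the walls there with $\beta_i>0$ sum to zero, as do those with $\beta_i<0$.

The non-vertical walls therefore contribute to $H$ a factor
\[ \frac{\Gamma(n+\alpha k+\frac12)}{\Gamma(n+\alpha'k+\frac12)}\prod_{j=1}^r\frac1{\Gamma(n+\beta_jk+1)},\qquad \alpha\alpha'>0,\quad \beta_j\ne0,\quad r\le4. \]
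We allow repetitions among the $\beta_j$, and take $\alpha=\alpha'=1$ if $\frac12$ is not a crossing.

\subsection{The last six walls}

Write $[x\equiv\xi]$ for $1$ if $x-\xi\in\Z$, and $0$ otherwise. Then
\[ E_\gamma(x)=\sgn\alpha\,\bigl([\alpha x\equiv\gamma-\tfrac12]-[\alpha'x\equiv\gamma-\tfrac12]\bigr)-\sum_j\sgn\beta_j\,[\beta_jx\equiv\gamma]. \]
Taking $x=p^{-h}\in\Z_{(q)}$ in \eqref{EE}, for all $h\ge1$, shows that $v(\alpha)=v(\alpha')$. This is the only use of $q$.

Let $(\!(x)\!)$ be the sawtooth function, equal to $0$ on $\Z$ and to $x-\lfloor x\rfloor-\frac12$ elsewhere. Define $\chi=\pm1$ by $p\equiv\chi\pmod{1/s}$. The distribution relation gives
\[ \sgn\beta\sum_{x\in\Zp/\Z}[\beta x\equiv\xi]\,(\!(x)\!)=\chi^{v(\beta)}(\!(\xi)\!)\qquad(\beta\ne0,\ \xi\in s\Z). \]
Multiply \eqref{EE} by $(\!(x)\!)$ and sum over $\Zp/\Z$. The terms with $\alpha$ and $\alpha'$ cancel. Since $(\!(\frac12)\!)=0\ne(\!(1-s)\!)$, we get
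\begin{equation}\label{parity}
\sum_{j=1}^r\chi^{v(\beta_j)}=0.
\end{equation}

Suppose $r>0$, and let $v_0=\min_jv(\beta_j)$. By \eqref{parity}, the minimum is attained at most twice. Put $k_1=p^{-v_0-1}$. We claim that the vertical families at $\gamma=\frac12$ and $\gamma=1-s$ are also polar on $\Zp\times(k_1+\Zp)$.

Let $\mathcal D$ be the disc $v(k)\ge-v_0-1$, and consider the coefficient of $(n+\gamma-M)^{-o}$ in $\phi_m$. We estimate its rate of decay, both at the rational points of $\mathcal D$ and in the Gauss norm. The walls $\alpha,\alpha'$ make opposite contributions, as $v(\alpha)=v(\alpha')$. Each $\beta_j$ contributes at least $-1$ if $v(\beta_j)=v_0$, and at least $0$ otherwise. The vertical walls have total exponent $r$ and contribute $-r/(p-1)$. So the rate is at least
\[ \nu-2-\frac4{p-1}>0, \]
and Lemma \ref{ML} gives $R_M=u+\sum\pi_x$ on $\mathcal D$.

If the claim fails, $R_M$ has zero expansion at every point of $k_1+\Zp$. Remove from $\mathcal D$ the open discs of radius $p$ about the finitely many cosets of $\Zp$ in $\mathcal D\cap\Q$ other than $\Zp$ and $k_1+\Zp$. What remains is a connected affinoid. It contains only finitely many $x$ with $\pi_x\ne0$, and the other $\pi_x$ form a uniformly convergent series on it. So $R_M$ is meromorphic there. It vanishes identically near $k_1$ but not near $0$, contrary to the identity theorem. This proves the claim.

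By Theorem \ref{polar}(b), the equality in \eqref{EE} now holds on $k_1+\Zp$. Multiply it by $(\!(x-k_1)\!)$ and sum modulo $\Z$. Walls with $v(\beta)\le v_0$ contribute nothing. The others have $\beta k_1\in\Z$ and contribute as before. Hence \eqref{parity} remains true when the terms with $v(\beta_j)=v_0$ are omitted, which is absurd. Therefore $r=0$.

If $\alpha\ne\alpha'$, let $m$ be the larger of the prime-to-$p$ parts of $|\alpha|$ and $|\alpha'|$. Then $E_{1/2}(1/m)=\pm1$, while $E_{1-s}(1/m)$ is $0$ or $\mp1$. This contradicts \eqref{EE}. So all walls are vertical.

\subsection{Vertical walls}

We now have $H=A(n)K(k)$. The rates $\lambda,\mu$ are the same on all cosets $(n_0,0)+\Zp^2$, so all their polar families are vertical. Thus $\phi$ has poles along only finitely many non-vertical lines. Along each such line only finitely many $\phi_m$ have a pole. The sum $\psi_0$ of the principal parts of $\phi$ along these lines, taken with respect to $n$, is therefore a rational function.

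By \eqref{pot}, $\hat g=g-\nabla\psi_0$ lies in $\C(n)\otimes\C(k)$. It satisfies \eqref{wz} with a mate that lies in the same ring, since any other polar curve would have infinitely many polar translates. Hence the image $[\hat g]$ in $(\C(n)/\nabla\C(n))\otimes\C(k)$ satisfies
\[ \sigma(k)\,[\hat g](k+1)=[\hat g](k), \]
and it is non-zero by \eqref{nonexact}. The ratios of its coordinates are periodic rational functions, so they are constant. It follows that
\[ g=C(k)u(n)+\nabla\psi_1, \]
where $C,u,\psi_1$ are rational, $[u]\ne0$, and $CK$ is periodic. Comparing leading terms at $k=0$ shows that neither $C$ nor $\psi_1$ has a pole there. So $[a+bn]=C(0)[u]$, and $C(0)\ne0$. Therefore $g=(C(k)/C(0))(a+bn+\nabla\psi)$ for some rational $\psi$. Multiplying by $H$ completes the proof of Theorem \ref{main}. \qed

\section{Concluding remarks}\label{concl}

Identity \eqref{ninth} shows how a slower series escapes the obstruction. Its walls at $\frac14$ and $\frac34$ are parallel, but the wall at $\frac12$ is not parallel to them. As $\Sigma(\frac34)$ is a $3$-adic unit, Theorem \ref{polar} forces $\Sigma(\frac12)=0$ in $\Q_3$. The first partial sums of $\Sigma(\frac12)$ are indeed $-3$, $-3^4/5$ and $-3^6/7$.

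Theorem \ref{main} covers pairs in which the series occurs at a rational value of $k$, since that value can be moved to $0$. It also covers pairs that produce the summand only up to a telescoping term, which can be subtracted first. It does not cover irrational constants inside the gamma functions, or series that arise only in a limit $k\to\infty$. Nor does it exclude proofs that combine WZ identities with recurrences of higher order, Clausen's formula or algebraic transformations, as in \cite{Gzeil,G2F1,GZ}.

We have not settled the other series of \cite{CG} for which no WZ pair is known. One of them is the series with $1+10n$ and $z=1/81$, which is also part of the question in \cite{Gkind}. Theorem \ref{polar} applies to it with $p=3$, but our counting argument and the elimination of the last six walls use a large prime $p$ and a second prime $q$.

\begin{thebibliography}{99}

\bibitem{Au} K. C. Au, Wilf--Zeilberger seeds and non-trivial hypergeometric identities, \emph{J. Symbolic Comput.} \textbf{130} (2025).

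\bibitem{Bor} J. M. Borwein and P. B. Borwein, \emph{Pi and the AGM}, Wiley, New York, 1987.

\bibitem{CDLNS} S. Chisholm, A. Deines, L. Long, G. Nebe and H. Swisher, $p$-adic analogues of Ramanujan type formulas for $1/\pi$, \emph{Mathematics} \textbf{1} (2013), 9--30.

\bibitem{Chud} D. V. Chudnovsky and G. V. Chudnovsky, Approximations and complex multiplication according to Ramanujan, in \emph{Ramanujan Revisited}, Academic Press, Boston, 1988, 375--472.

\bibitem{CG} H. Cohen and J. Guillera, Rational hypergeometric Ramanujan identities for $1/\pi^c$: survey and generalizations, arXiv:2101.12592.

\bibitem{Dw} B. Dwork, $p$-adic cycles, \emph{Publ. Math. IH\'ES} \textbf{37} (1969), 27--115.

\bibitem{EZ} S. B. Ekhad and D. Zeilberger, A WZ proof of Ramanujan's formula for $\pi$, in \emph{Geometry, Analysis, and Mechanics}, World Scientific, Singapore, 1994.

\bibitem{Ggen} J. Guillera, Generators of some Ramanujan formulas, \emph{Ramanujan J.} \textbf{11} (2006), 41--48.

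\bibitem{GWZ} J. Guillera, On WZ-pairs which prove Ramanujan series, arXiv:0904.0406.

\bibitem{Gkind} J. Guillera, Kind of proofs of Ramanujan-like series, arXiv:1203.1255.

\bibitem{Gzeil} J. Guillera, Proofs of some Ramanujan series for $1/\pi$ using a program due to Zeilberger, \emph{J. Difference Equ. Appl.} \textbf{24} (2018), 1643--1648.

\bibitem{G2F1} J. Guillera, WZ proofs of Ramanujan-type series (via ${}_2F_1$ evaluations), arXiv:2001.08104.

\bibitem{GR} J. Guillera and M. Rogers, Ramanujan series upside-down, \emph{J. Aust. Math. Soc.} \textbf{97} (2014), 78--106.

\bibitem{GZ} J. Guillera and W. Zudilin, Ramanujan-type formulae for $1/\pi$: the art of translation, arXiv:1302.0548.

\bibitem{PWZ} M. Petkov\v sek, H. S. Wilf and D. Zeilberger, \emph{$A=B$}, A K Peters, Wellesley, 1996.

\bibitem{Ra} S. Ramanujan, Modular equations and approximations to $\pi$, \emph{Quart. J. Math.} \textbf{45} (1914), 350--372.

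\bibitem{Wan} J. G. Wan, Series for $1/\pi$ using Legendre's relation, \emph{Integral Transforms Spec. Funct.} \textbf{25} (2014), 1--14.

\bibitem{Zu} W. Zudilin, Ramanujan-type supercongruences, \emph{J. Number Theory} \textbf{129} (2009), 1848--1857.

\end{thebibliography}

\end{document}
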